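\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Threshold, uniqueness and stability of localised nonlinear normal modes of coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all localised nonlinear normal modes of two identical coupled oscillators, for classes of soft and hard on-site potentials and for every coupling strength. A localised mode exists if and only if its amplitude exceeds a threshold. It is then unique and linearly stable, in-phase for soft potentials and out-of-phase for hard ones. For Duffing oscillators with coupling $\kappa$ the threshold is $\sqrt{4\kappa/3}$. We also obtain vibrations in unison for bipartite networks without any symmetry, and show that for three or more globally coupled oscillators localised modes exist without a threshold.
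\end{abstract}

\section{Introduction}

In a normal mode of a linear system all coordinates pass through equilibrium together and come to rest together. Rosenberg \cite{Ros} took such a {\it vibration in unison} as the definition of a nonlinear normal mode (NNM). Unlike linear modes, NNMs can outnumber the degrees of freedom, and they can favour one of two identical oscillators. These {\it localised} modes underlie much of the theory of energy confinement in symmetric structures \cite{Vak}.

Existence theorems for NNMs go back to Cooke and Struble \cite{CS} and Pak and Rosenberg \cite{PR}. For even convex Hamiltonians there are also lower bounds on the number of orbits joining two rest points \cite{vG,LZ}. Such results do not decide whether a mode is localised. For two identical oscillators the two modes with $q_1=\pm q_2$ already meet these bounds.

Localisation itself has mostly been studied with a small parameter or numerically. The bifurcation of localised modes from an equal-amplitude mode has been computed by averaging, perturbation series and normal forms \cite{RPV,Flach,Cam}. For cubic forces the stability of the equal-amplitude modes reduces to Lam\'e's equation \cite{PT}. Rigorous localised solutions are obtained by continuation from zero coupling \cite{MA} and, for hard potentials, by variational methods \cite{AKK}. The first approach is confined to weak coupling, and the second gives no uniqueness.

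Hennig \cite{Hen} stated that two coupled oscillators with general soft or hard on-site potentials have localised NNMs of both in-phase and out-of-phase type, parametrised by the amplitude and not restricted to weak coupling. He also proposed the extension to global coupling. His comparison estimates control only $q_1-q_2$, and the statement needs correction. By Proposition~1 below, one of the two types never occurs for the potentials considered here, and neither occurs at small amplitude.

The aim of this paper is to prove the sharp form of that statement. Theorems~1 and~2 show, for classes of even potentials, that a localised NNM exists exactly above a threshold amplitude, and that it is unique and linearly stable along the whole branch. The classes contain the soft Duffing potential up to its inflection points, which is the example of \cite{Hen}, and all hard quartic--sextic potentials with harmonic or $\beta$-Fermi-Pasta-Ulam coupling. We know of no earlier proof of such a global classification, even for Duffing oscillators. Theorem~3 treats networks without symmetry, and Corollary~2 gives localised modes for global coupling.

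Our tools are classical: shooting, Sturm comparison, Synge's equation for normal variations \cite{Synge} and, for networks, Rabinowitz's continuation method \cite{Rab}. The new ingredient for two oscillators is that the modal curve of every localised mode has curvature of one sign. This sign yields explicit comparison functions for Synge's equation, so that the shooting function can cross zero in one direction only.

\section{The system of two coupled oscillators}

We consider
\begin{equation}
\ddot q_1=-U'(q_1)-\kappa V'(q_1-q_2),\qquad
\ddot q_2=-U'(q_2)+\kappa V'(q_1-q_2),\qquad \kappa>0. \label{sys}
\end{equation}
In Sections 2--4 the potentials are smooth and even, with $U(0)=V(0)=0$, $U''(0)=1$ and $V''>0$. The motion takes place in a range $|q_n|<\bar A\le\infty$ on which $U''>0$. We call $U$ {\it hard} if $U'''>0$ on $(0,\bar A)$ and {\it soft} if $U'''<0$ there. We put $\sigma=1$ in the hard case and $\sigma=-1$ in the soft case.

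An {\it NNM} is a nonzero solution with $q_1(0)=q_2(0)=0$ and $\dot q_1(\tau)=\dot q_2(\tau)=0$ for some $\tau>0$, such that $q_1$ and $q_2$ are monotone on $[0,\tau]$. It is odd about $0$ and even about $\tau$, and its frequency is $\omega=\pi/(2\tau)$. It is {\it localised} if, after exchanging the oscillators or shifting time by $2\tau$ if necessary,
\[
q_1(t)>|q_2(t)|,\qquad 0<t\le\tau .
\]
Its {\it amplitude} is $A=q_1(\tau)$. Uniqueness always refers to this normalisation.

\head{Proposition 1:} {\it Let a periodic solution of (\ref{sys}) satisfy $|q_1|\ge|q_2|$ and $|q_1|\not\equiv|q_2|$. Then $\sigma q_1q_2<0$ at some time. Moreover, $\max|q_1|$ has a positive lower bound depending only on $U$, $V$ and $\kappa$.}

\head{Proof:} With $g(q)=U'(q)/q$ one has
\[
\frac{d}{dt}(q_1\dot q_2-q_2\dot q_1)=q_1q_2\,[g(q_1)-g(q_2)]+\kappa\,(q_1^2-q_2^2)\,\frac{V'(q_1-q_2)}{q_1-q_2}.
\]
The left side has mean zero and the last term has positive mean. Since $\sigma g$ increases with $|q|$, the first claim follows. At small amplitude the first term on the right is $O(q_1^2)(q_1^2-q_2^2)$ and cannot balance the second. \eop

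Thus a localised NNM is out-of-phase for hard $U$ and in-phase for soft $U$. We therefore set
\[
x=q_1,\qquad y=-\sigma q_2,\qquad s=\tfrac12(x+y),\qquad z=\tfrac12(x-y).
\]
Then $\gamma=(s,z)$ solves $\ddot\gamma=-\nabla W$, where $2W=U(x)+U(y)+\kappa V(q_1-q_2)$. The energy is $E=|\dot\gamma|^2+2W$. The equal-amplitude mode of the admissible type is $z=0$, and localisation means $s,z>0$. Since $W$ is even in $s$ and in $z$,
\begin{equation}
\ddot s=-a(s,z)\,s,\qquad \ddot z=-b(s,z)\,z, \label{ab}
\end{equation}
with smooth positive functions $a=W_s/s$ and $b=W_z/z$. We also write
\[
h=W_{sz}=\tfrac12[U''(x)-U''(y)],\qquad c=W_{ss}-W_{zz}=2\sigma\kappa V''(q_1-q_2).
\]
Note that $\sigma h>0$ for $s,z>0$.

\step{The shooting function.}
Release the system from rest at $(S,Z)$, where $S,Z\ge0$ and $A=S+Z<\bar A$. Let $\hat s$ and $\hat z$ solve $\ddot{\hat s}=-a\hat s$ and $\ddot{\hat z}=-b\hat z$ along this motion, starting from rest at $1$. Then $s=S\hat s$ and $z=Z\hat z$. Both functions are concave and decreasing until one of them crosses zero, which it does transversally. Let $\Phi(S,Z)$ be the value of $\hat s-\hat z$ at that moment.

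The function $\Phi$ is continuous, and it vanishes exactly when $\hat s$ and $\hat z$ reach zero together. Near a zero it has the sign of the smooth function $\Theta=\tau_s-\tau_z$, where $\tau_s$ and $\tau_z$ are the times needed to reach zero. Since $a-b=2\sigma\kappa V''(0)$ at the origin,
\begin{equation}
\sigma\Phi<0\quad\mbox{for small } A. \label{small}
\end{equation}

A zero of $\Phi$ with $S,Z>0$ gives, after time reversal, a solution with $\gamma(0)=0$, $\gamma(\tau)=(S,Z)$, $\dot\gamma(\tau)=0$ and $\dot s,\dot z>0$ on $[0,\tau)$. We call it an {\it arc}. The localised NNMs are exactly the arcs on which $y$ is monotone. On an arc put
\[
r=z/s,\qquad p=\dot z/\dot s=\tan\phi,\qquad v=\dot s/\cos\phi,\qquad m=\dot s^2\dot p=v^2\dot\phi,
\]
with $0<\phi<\pi/2$. The slope $p$ extends smoothly to all times and is even about $0$ and about $\tau$. Also $p(\tau)=W_z/W_s$. Differentiation gives
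\begin{equation}
\frac{d}{dt}(s^2\dot r)=(a-b)\,sz,\qquad \dot m=\dot s^2\,[\,cp-h(1-p^2)\,], \label{rm}
\end{equation}
and both $s^2\dot r$ and $m$ vanish at $0$ and $\tau$.

At a zero of $\Phi$ with $Z=0$ we use the same time variable and put $\psi=\hat z$, $r=\psi/s$, $p=\dot\psi/\dot s$ and $m=\dot s^2\dot p$. The boundary conditions are the same, and (\ref{rm}) becomes
\begin{equation}
\frac{d}{dt}(s^2\dot r)=(a-b)\,s\psi,\qquad \dot m=\dot s^2\,[\,cp-U'''(s)\psi\,]. \label{rm0}
\end{equation}

\step{Normal variations.}
Along an arc let $T=(\cos\phi,\sin\phi)$ and $\nu=(-\sin\phi,\cos\phi)$, and let $H$ be the Hessian of $W$. Define
\[
Jn=\ddot n+Qn,\qquad Q=\nu\cdot H\nu+3\dot\phi^2 .
\]
Every vector field $\zeta=\rho T+n\nu$ satisfies
\begin{equation}
\nu\cdot(\ddot\zeta+H\zeta)=Jn+2e\,\dot\phi/v,\qquad e=\dot\gamma\cdot\dot\zeta-\ddot\gamma\cdot\zeta . \label{syn}
\end{equation}
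Indeed, the left side equals $\ddot n+(\nu\cdot H\nu-\dot\phi^2)n+2\dot\phi\dot\rho+(\ddot\phi+\nu\cdot HT)\rho$. It vanishes for $\zeta=\dot\gamma=vT$, so $\ddot\phi+\nu\cdot HT=-2\dot\phi\dot v/v$. Now use $e=v\dot\rho-\dot v\rho-2v\dot\phi n$. The quotient $\dot\phi/v$ is smooth because $\dot\phi(\tau)=0$.

If $\zeta$ solves the linearised equations, then $2e$ is the variation of the energy. Hence perturbations of the same energy obey Hill's equation $Jn=0$ \cite{Synge}. As usual, the mode is {\it linearly stable} if all solutions of this equation are bounded.

Apply (\ref{syn}) to $\zeta=(0,z)$ and to $\zeta=(0,\dot z)$. Their normal components $n_1=z\cos\phi$ and $n_2=\dot z\cos\phi$ are positive on $(0,\tau)$ and satisfy
\begin{align}
Jn_1&=h\,(\chi-p)\,n_1-2(\dot z^2+bz^2)\,\dot\phi/v, & n_1(0)&=\dot n_1(\tau)=0, \label{n1}\\
Jn_2&=-hv, & \dot n_2(0)&=n_2(\tau)=0, \label{n2}
\end{align}
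where $\chi=(W_{zz}-b)/h$.

The coupling does not contribute to $\chi$ if $U$ is hard or $V$ is harmonic. In these cases, for $0<z<s$, integration by parts gives
\[
W_{zz}-b=\frac1{2z}\int_y^x(q-s)U'''(q)\,dq,\qquad h=\frac12\int_y^xU'''(q)\,dq .
\]
So $s+\chi z$ is the centroid of $|U'''|$ on $[y,x]$. If $qU''''/U'''\le k$, then $|U'''|/q^k$ is nonincreasing. By Chebyshev's integral inequality the centroid is then at most that of $q^k$. Evaluating the latter, we obtain
\begin{equation}
\chi\le \frac r3\quad(k=1),\qquad\qquad \chi\le r\,\frac{1+r^2/5}{1+r^2}<r\quad(k=3). \label{chi}
\end{equation}

We call an arc {\it regular} if the following hold on $[0,\tau]$:
\begin{itemize}
\item[(R1)] $p<1$;
\item[(R2)] $\sigma p$ is strictly increasing;
\item[(R3)] $\chi\le p$ for $t>0$;
\item[(R4)] $Q<4\omega^2$, in the soft case only.
\end{itemize}

\head{Lemma 1:} {\it A regular arc is a linearly stable localised NNM. For a displacement $\delta$ of its endpoint $(S,Z)$,
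\begin{equation}
\sigma\,\nabla\Theta\cdot\delta=C_1\,T(\tau)\cdot\delta-C_2\,\nu(\tau)\cdot\delta,\qquad C_1,C_2>0. \label{grad}
\end{equation}}

\head{Proof:} By (R1), $y$ is increasing, so the arc is a localised NNM.

The function $Q$ is even and has period $2\tau$. By the oscillation theorem for Hill's equation \cite{MW}, the first periodic eigenvalues $\lambda_0,\lambda_1$ and antiperiodic eigenvalues $\mu_1,\mu_2$ of $-J$ satisfy $\lambda_0<\mu_1\le\mu_2<\lambda_1$. All solutions of $Jn=0$ are bounded if $0\in(\lambda_0,\mu_1)\cup(\mu_2,\lambda_1)$. By evenness, $\mu_1$ and $\mu_2$ are, in some order, the lowest eigenvalues on $[0,\tau]$ for the boundary conditions in (\ref{n1}) and (\ref{n2}).

By (R2) and (R3), $\sigma Jn_j\le0$ and $Jn_j\not\equiv0$ for $j=1,2$. Integrating against the positive eigenfunctions gives $\sigma\mu_1>0$ and $\sigma\mu_2>0$. In the hard case $Q>0$, so $\lambda_0<0<\mu_1$. In the soft case (R4) gives $\mu_2<0<\lambda_1$. This proves stability.

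Let $Jn_0=0$, $n_0(0)=0$ and $\dot n_0(0)=1$. Sturm comparison shows that $n_0>0$ on $(0,\tau]$, using $\mu_1>0$ in the hard case and $Q<(\pi/\tau)^2$ in the soft case. From $\int_0^\tau n_0Jn_1\,dt=-n_1(\tau)\dot n_0(\tau)$ we get $\sigma\dot n_0(\tau)>0$.

Now let $\zeta$ solve the linearised equations with $\zeta(\tau)=\delta$ and $\dot\zeta(\tau)=0$. Then $n(\tau)=\nu(\tau)\cdot\delta$, $\dot n(\tau)=0$, and $e=|\nabla W(S,Z)|\,T(\tau)\cdot\delta$ is constant. Integrating (\ref{syn}) against $n_0$ yields
\[
n(0)=\dot n_0(\tau)\,n(\tau)-2e\int_0^\tau n_0\,\frac{\dot\phi}{v}\,dt .
\]
The integral has sign $\sigma$ by (R2). Finally, $\nabla\Theta\cdot\delta=\zeta_1/\dot s-\zeta_2/\dot z=-vn/(\dot s\dot z)$, evaluated at $t=0$. This gives (\ref{grad}). \eop

\head{Lemma 2:} {\it Suppose that $Z_1(A)\in(0,A]$ is continuous on $(0,\bar A)$ and that
\begin{itemize}
\item[(i)] $\sigma\Phi(A-Z_1(A),Z_1(A))<0$ for all $A$;
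\item[(ii)] every arc with $Z<Z_1(A)$ is regular, and every localised NNM has $Z<Z_1(A)$;
\item[(iii)] $\sigma p$ is strictly increasing at every zero of $\Phi$ with $Z=0$.
\end{itemize}
Then $\Phi(\cdot,0)$ has at most one zero $A_*$. Put $A_*=\bar A$ if it has none. There is no localised NNM with $A\le A_*$, and exactly one for each $A\in(A_*,\bar A)$. It depends smoothly on $A$, with $dE/dA>0$, and $Z\to0$ as $A\downarrow A_*$.}

\head{Proof:} Let $\Phi(S,0)=0$. Keeping the release time $\tau$ fixed, put $\xi=\partial_Ss$ and $n=\partial_S\psi-p\,\xi$. We have $\ddot\xi=-W_{ss}\xi$ and $(\partial_t^2+b)\partial_S\psi=-U'''(s)\xi\psi$, while $b=W_{zz}$ on $z=0$. Together with (\ref{rm0}) this gives
\[
\ddot n+bn=-2e\,\dot p/\dot s,\qquad e=\dot s\dot\xi-\ddot s\xi=W_s(S,0)>0,\qquad \dot n(\tau)=0 .
\]
Integrating against $\psi$, we find
\[
\partial_S\Theta=-\frac{n(0)}{\dot\psi(0)}=\frac{2e}{\dot\psi(0)^2}\int_0^\tau\frac{\psi\,\dot p}{\dot s}\,dt .
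\]
By (iii), $\sigma\Phi(\cdot,0)$ crosses upwards at each of its zeros. With (\ref{small}), it is negative for $A<A_*$ and positive for $A>A_*$.

Fix $A$ and consider $Z\mapsto\sigma\Phi(A-Z,Z)$ on $[0,Z_1]$. It is negative at $Z_1$. At an interior zero take $\delta=(-1,1)$. Since $0<\phi<\pi/4$, we have $T\cdot\delta<0<\nu\cdot\delta$, so (\ref{grad}) shows that the crossing is transversal and downwards. Hence there is exactly one interior zero if $A>A_*$, and none if $A<A_*$. There is none for $A=A_*$ either, since it would persist for slightly smaller $A$. This also forces $Z\to0$ as $A\downarrow A_*$.

Smoothness follows from the implicit function theorem. For the tangent $\delta=d(S,Z)/dA$ of the branch, (\ref{grad}) shows that $T\cdot\delta$ and $\nu\cdot\delta$ have the same sign. Since
\[
1=(\cos\phi+\sin\phi)\,T\cdot\delta+(\cos\phi-\sin\phi)\,\nu\cdot\delta ,
\]
both are positive. In particular $dE/dA=2|\nabla W|\,T\cdot\delta>0$. \eop

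The threshold is thus the only amplitude of the equal-amplitude mode for which $\ddot\psi+b(s(t),0)\psi=0$ has a positive solution with $\psi(0)=\dot\psi(\tau)=0$. For $\kappa=0$ one has $\sigma(b-a)>0$ on $z=0<s$, and hence $\sigma\Phi(A,0)>0$. By continuity, $A_*\to0$ as $\kappa\to0$.

\section{Localised NNMs in soft on-site potentials}

We assume harmonic coupling, $V(u)=u^2/2$, and
\begin{equation}
U'''(q)<0,\qquad 0\le\frac{qU''''(q)}{U'''(q)}\le1,\qquad U'(q)>\tfrac23\,q\qquad(0<q<\bar A). \label{S}
\end{equation}
For $U=q^2/2-q^4/4$ this holds up to the inflection point $\bar A=1/\sqrt3$. For $U=1-\cos q$ it holds with $\bar A=1.49$.

\head{Theorem 1:} {\it Under these assumptions, for every $\kappa>0$ there is $A_*\in(0,\bar A]$ such that a localised NNM of amplitude $A<\bar A$ exists if and only if $A>A_*$. This mode is unique, in-phase and linearly stable, and $2/3<\omega^2<1$. It depends smoothly on $A$, its energy increases strictly with $A$, and it tends to the mode $q_1=q_2$ as $A\downarrow A_*$.}

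\head{Proof:} By (\ref{S}), the function $F=1-U''\ge0$ is even and convex, and $F(\lambda q)\ge\lambda^2F(q)$ for $0\le\lambda\le1$. Therefore $F(q)/3\le1-U'(q)/q<1/3$, so $0<U''\le1$, as required in Section~2. With $\bar F(s,z)=\frac12\int_{-1}^1F(s+uz)\,du$ we have
\[
a=1-\bar F(z,s),\qquad b=1+2\kappa-\bar F(s,z),\qquad c=-2\kappa,\qquad |h|<\tfrac12 .
\]
Since $\bar F$ is convex and even in each variable, it is nondecreasing in each for $s,z\ge0$.

Define $Z_1(A)\in(0,A/2)$ by $U'(A-2Z_1)=2\kappa Z_1$. As $W_s-W_z=U'(y)-2\kappa z$, an arc has $p(\tau)\le1$ exactly when $Z\le Z_1$, and $p(\tau)=1$ exactly when $Z=Z_1$. By Proposition~1, every localised NNM has $y$ nondecreasing, so $Z\le Z_1$. We show that every arc with $Z\le Z_1$ is regular. Write $\theta=\omega t$.

\step{Frequency bounds.}
Suppose $u>0$ solves $\ddot u+k(t)u=0$ with $u(0)=\dot u(\tau)=0$. Then
\begin{equation}
w_u=\omega u\cos\theta-\dot u\sin\theta\quad\mbox{satisfies}\quad \dot w_u=(k-\omega^2)\,u\sin\theta,\qquad w_u(0)=w_u(\tau)=0 . \label{w}
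\end{equation}
Thus $\omega^2$ is the mean of $k$ with weight $u\sin\theta$. For $u=x$ we have $k=U'(x)/x+2\kappa z/x>2/3$. Taking also $u=s$ and $u=z$, we get
\begin{equation}
\tfrac23<\omega^2<1,\qquad 1+2\kappa<1+\omega^2<4\omega^2=(\pi/\tau)^2 . \label{om}
\end{equation}
Sturm comparison now gives the following principle.
\begin{itemize}
\item[(C)] If $k\le1+2\kappa$ and $\ddot u+ku\ge0$ on $(t_1,t_2)\subset(0,\tau)$, and $u(t_1),u(t_2)\le0$, then $u\le0$ on $[t_1,t_2]$.
\end{itemize}

\step{Proof of (R1).}
The velocity $Y=\dot y$ satisfies $\ddot Y+(U''(y)+\kappa)Y=\kappa\dot x\ge0$ and $Y(\tau)=0$. Suppose $Y(t_1)\le0$ for some $t_1\in[0,\tau)$. By (C), $Y\le0$ on $[t_1,\tau]$, that is, $p\ge1$ there. Then (\ref{rm}) gives $\dot m<0$, so $m>0$ on $[t_1,\tau)$ and $p(\tau)>1$. This is a contradiction. Hence $p<1$ on $[0,\tau)$. The case $t=\tau$ follows from the next step.

\step{Proof of (R2).}
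Divide the second equation in (\ref{rm}) by $\dot s^2$ and differentiate. For $M=\dot s\dot p$ this gives
\begin{equation}
\ddot M+\Big[\,2\kappa+2|h|p+\frac{\dddot s}{\dot s}-2\,\frac{\ddot s^2}{\dot s^2}\Big]M=\dot s\,(1-p^2)\,\frac{d|h|}{dt},\qquad M(0)=M(\tau)=0. \label{M}
\end{equation}
We have $\dddot s/\dot s=-W_{ss}+|h|p\le-U''(x)<0$, so the bracket is below $1+2\kappa$. The right side is positive on $(0,\tau)$, because $2\,d|h|/dt=|U'''(x)|\dot x-|U'''(y)|\dot y$, where $x>y>0$, $\dot x>\dot y>0$ and $|U'''|$ is nondecreasing. By (C), $M\le0$, and by (\ref{M}) it vanishes on no interval. So $p$ is strictly decreasing.

\step{Proof of (R3).}
The coefficients $a$ and $b$ are nonincreasing along the arc. By (\ref{w}), $w_s\ge0$ and $w_z\ge0$, so $s/\sin\theta$ and $z/\sin\theta$ are nonincreasing. In particular
\[
\dot s/s\le\omega\cot\theta,\qquad s\ge S\sin\theta,\qquad z\ge Z\sin\theta .
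\]
Hence $\bar F(s,z)\ge\bar F(S,Z)\sin^2\theta$, which gives $0\le b(t)-b(\tau)\le\cos^2\theta$. Average this with weight $z\sin\theta$. Since $z$ increases, Chebyshev's inequality bounds the mean of $\cos^2\theta$ by its mean with weight $\sin\theta$, which is $1/3$. Thus $0\le\omega^2-b(\tau)\le1/3$, and
\[
-\tfrac13\le b-\omega^2\le1 .
\]
For $\theta\le\pi/4$ we integrate (\ref{w}) from $0$ and use that $z$ increases:
\[
\frac{w_z}{\omega z\cos\theta}\le\frac{1-\cos\theta}{\omega^2\cos\theta}\le\frac32(\sqrt2-1)<\frac23 .
\]
For $\theta\ge\pi/4$ we integrate from $\tau$ and use that $z/\sin\theta$ is nonincreasing:
\[
\frac{w_z}{\omega z\cos\theta}\le\frac{\int_\theta^{\pi/2}\sin^2u\,du}{3\omega^2\sin\theta\cos\theta}
=\frac1{3\omega^2}\Big(\frac12+\frac{\pi/2-\theta}{\sin2\theta}\Big)\le\frac12\Big(\frac12+\frac\pi4\Big)<\frac23 .
\]
Therefore $\dot z/z\ge\frac13\omega\cot\theta\ge\frac13\dot s/s$. This says $p\ge r/3$, and (\ref{chi}) gives $p\ge\chi$.

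\step{Proof of (R4).}
We have $\dot s=\int_t^\tau as\,dt'$, and $as/\sin\theta$ is nonincreasing. Hence so is $\dot s/\cos\theta$. By (\ref{rm}), $\dot m\le\dot s^2/2$, so
\[
|\dot\phi|=\frac{-m}{v^2}\le\frac{1}{2\dot s^2}\int_t^\tau\dot s^2\,dt'
\le\frac{\int_\theta^{\pi/2}\cos^2u\,du}{2\omega\cos^2\theta}\le\frac{\pi}{8\omega}.
\]
The last inequality holds because $\frac\pi4\cos^2\theta-\int_\theta^{\pi/2}\cos^2u\,du$ vanishes at $0$ and $\pi/2$, and first increases and then decreases. The eigenvalues of $H$ are at most $1+2\kappa$. By (\ref{om}),
\[
Q<\omega^2+1+\frac{9\pi^2}{128}<\omega^2+2<4\omega^2 .
\]

\step{Conclusion.}
By (R1) there is no arc with $Z=Z_1$. So $\Phi$ has no zero on the curve $Z=Z_1(A)$, and (\ref{small}) gives (i) of Lemma~2. Condition (ii) has been proved. At a zero with $Z=0$, the bounds (\ref{om}) hold with $\psi$ in place of $z$. By (\ref{rm0}), equation (\ref{M}) holds without the term $2|h|p$ and with right side $\dot s\,\frac{d}{dt}(|U'''(s)|\psi)>0$. So (C) gives (iii). Lemmas~1 and~2 complete the proof. \eop

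\section{Localised NNMs in hard on-site potentials}

Now $\bar A=\infty$ and the coupling may be anharmonic. We assume that for some $\ell\in[0,3]$ and all $q>0$
\begin{equation}
U'''(q)>0,\qquad \ell\le\frac{qU''''(q)}{U'''(q)}\le3,\qquad \frac{qV'''(q)}{V''(q)}<\ell+1 . \label{Hd}
\end{equation}
The last condition is automatic for harmonic coupling. With $\ell=1$ the class contains all systems
\[
U=\tfrac12q^2+\alpha_4q^4+\alpha_6q^6,\qquad V=\tfrac12u^2+\tfrac14\beta u^4,\qquad \alpha_4,\alpha_6,\beta\ge0,\quad \alpha_4+\alpha_6>0 .
\]

\head{Theorem 2:} {\it Under (\ref{Hd}), for every $\kappa>0$ there is $A_*\in(0,\infty]$ such that a localised NNM of amplitude $A$ exists if and only if $A>A_*$. This mode is unique, out-of-phase and linearly stable. It depends smoothly on $A$ and tends to the mode $q_1=-q_2$ as $A\downarrow A_*$. Its energy increases strictly with $A$, and the ratio $\max|q_2|/\max|q_1|$ decreases strictly. For harmonic coupling, $A_*<\infty$.}

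\head{Proof:} We verify the hypotheses of Lemma~2 with $Z_1=A$. On $s=0$ we have $a=U''(z)+2\kappa V''(0)>U'(z)/z=b$. So $\hat s$ vanishes first, which is (i). Next consider any arc.

\step{Proof of (R1).}
Suppose that $p$ attains a maximum $p(t_0)\ge1$ on $[0,\tau]$. Then $m(t_0)=0$, also if $t_0$ is an endpoint. By (\ref{rm}), $\dot m>0$ at all nearby points of $(0,\tau)$. This makes $t_0$ a strict local minimum of $p$, a contradiction. So $p<1$, and hence $r<1$.

\step{A monotonicity principle.}
Let $k>0$ on $(0,\tau)$ and let $k\dot u$ vanish at $0$ and $\tau$. Suppose that $\frac{d}{dt}(k\dot u)$ has the sign of $G(t,u(t))$, where $G$ is strictly decreasing in $t$ and nondecreasing in $u$. Then $u$ is strictly increasing.

To see this, suppose $k\dot u<0$ on a maximal interval $(t_1,t_2)$. There $G(t,u(t))$ is strictly decreasing. It is negative at points arbitrarily close to $t_1$, and hence throughout. This contradicts $(k\dot u)(t_2)=0$. Nor can $u$ be constant on an interval, since $G$ would vanish identically there.

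\step{Proof of (R2).}
Let $\langle\cdot\rangle_I$ denote the mean over an interval $I$. Then $a-b=\kappa V'(2s)/s-D$, where
\[
D(s,z)=\langle U''\rangle_{[y,x]}-\langle U''\rangle_{[-y,x]}
=(1-r)\big(\langle U''\rangle_{[y,x]}-\langle U''\rangle_{[0,y]}\big)>0 .
\]
By (\ref{Hd}), $U'''(q)/q^\ell$ is nondecreasing. Hence $[U''(\lambda s)-U''(\lambda's)]/s^{\ell+1}$ is nondecreasing in $s$ whenever $\lambda>\lambda'\ge0$. So for fixed $r$, both $D(s,rs)/s^{\ell+1}$ and $h(s,rs)/s^{\ell+1}$ are nondecreasing in $s$. On the other hand, $V''(2s)/s^{\ell+1}$ is strictly decreasing, and therefore so is $V'(2s)/s^{\ell+2}$. It follows that
\[
R_1(s,r)=\frac{s\,D(s,rs)}{\kappa V'(2s)}\qquad\mbox{and}\qquad R_2(s,r)=\frac{h(s,rs)}{2\kappa V''(2s)}
\]
are strictly increasing in $s$. Clearly $R_2$ increases with $r$. By (\ref{chi}),
\[
\partial_zD=\frac{W_{zz}-b}{z}-\frac hs=\frac hz\,(\chi-r)<0,
\]
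so $R_1$ decreases with $r$.

Apply the principle to the first equation in (\ref{rm}), with $G=1-R_1(s(t),r)$. It shows that $r$ is strictly increasing. Then $R_2(s(t),r(t))$ is strictly increasing, and the principle applies to the second equation with $G=p/(1-p^2)-R_2(s(t),r(t))$. So $p$ is strictly increasing.

\step{Conclusion.}
Since $r$ increases, $p\ge r$, and (\ref{chi}) gives (R3). Thus (ii) holds. For (iii), apply the principle to (\ref{rm0}), first with $G=1-R_1(s(t),0)$ and then with $G=p-r(t)\,sU'''(s)/c$. Lemmas~1 and~2 now apply.

Let $\delta$ be the tangent of the branch, as in the proof of Lemma~2. At $t=\tau$,
\[
S^2\,\frac{d}{dA}\frac ZS=(S\sin\phi-Z\cos\phi)\,T\cdot\delta+(S\cos\phi+Z\sin\phi)\,\nu\cdot\delta>0 ,
\]
because $p\ge r$. So the amplitude ratio $(S-Z)/(S+Z)$ decreases strictly.

Finally, let $V=u^2/2$ and suppose $\Phi(S,0)\le0$. Measure time from the release. Then $\hat s$ and $\hat z$ are concave and nonnegative on $[0,\tau_s]$, so both are at least $1/2$ on its first half. Their Wronskian gives
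\[
0\le-\hat z(\tau_s)\dot{\hat s}(\tau_s)=\int_0^{\tau_s}(2\kappa-D)\,\hat s\hat z\,dt\le\tau_s\Big(2\kappa-\tfrac18D(S/2,0)\Big).
\]
This fails for large $S$, since $D(s,0)\to\infty$. Hence $A_*<\infty$. \eop

Some upper bound on the growth of $U$ is to be expected. In the analogous two-mode Schr\"odinger problem the bifurcation becomes subcritical for high powers \cite{Sac}. We do not claim that the constant $3$ in (\ref{Hd}) is optimal.

\head{Corollary 1:} {\it Let $U=q^2/2+\sigma q^4/4$ and $V=u^2/2$, and in the soft case let $A<1/\sqrt3$. A localised NNM of amplitude $A$ exists if and only if $3A^2>4\kappa$. It is unique and linearly stable. In the hard case there is exactly one at each energy $E>4\kappa/3+32\kappa^2/9$, and none at any other energy.}

\head{Proof:} On $z=0$ we have $\ddot s+a_0s+\sigma s^3=0$, with $a_0=1+2\kappa$ in the hard case and $a_0=1$ in the soft case. Using $\dot s^2=(S^2-s^2)[a_0+\sigma(S^2+s^2)/2]$, one checks that the Lam\'e function $\psi_0=s\,[a_0+\sigma(S^2+s^2)/2]^{1/2}$ satisfies
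\[
\ddot\psi_0+b(s,0)\,\psi_0=\sigma\big(\tfrac32S^2-2\kappa\big)\psi_0,\qquad \psi_0(0)=\dot\psi_0(\tau)=0 .
\]
Since $\psi_0>0$, it is the lowest eigenfunction. So $\Phi(S,0)=0$ exactly when $3S^2=4\kappa$. The stated energy is $2W(A_*,0)$, and $E\to\infty$ as $A\to\infty$. \eop

\section{NNMs in networks of oscillators}

If the potentials are not even, the oscillators need not pass through zero together. They can still move monotonically between two common states of rest, and we now prove this for any number of oscillators. Place masses $M_n>0$ on the vertices of a finite connected bipartite graph, with smooth potential energy
\[
{\cal W}(q)=\sum_nU_n(q_n)+\sum_{\mathrm{edges}}V_{nj}(q_n-q_j),\qquad V_{nj}''>0 .
\]
The $U_n$ need not be equal, even or convex. We assume that $q=0$ is a nondegenerate local minimum with ${\cal W}(0)=0$.

\head{Theorem 3:} {\it Let $E>0$. Suppose that the component $\Omega$ of $\{{\cal W}<E\}$ containing $0$ is bounded and that $0$ is the only critical point in $\overline\Omega$. Then there is a periodic solution of energy $E$ that oscillates between two states of rest. During the half period from one to the other, $\dot q_n>0$ on one vertex class and $\dot q_n<0$ on the other.}

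\head{Proof:} Put $x_n=\pm\sqrt{M_n}\,q_n$, with the sign given by the vertex class. In these variables the off-diagonal entries of the Hessian $H$ of $\cal W$ are positive on edges and zero elsewhere. By the Perron--Frobenius theorem, the largest eigenvalue $1/\lambda_0$ of $H(0)$ is simple and has a positive eigenvector $\bf w$. After rescaling time we must solve
\begin{equation}
-x''=\lambda\nabla{\cal W}(x),\qquad x\in X=\{x\in C^2[0,\pi]:\ x'(0)=x'(\pi)=0\}. \label{bvp}
\end{equation}
This is the compact fixed point problem $x=(1-\partial_t^2)^{-1}(x+\lambda\nabla{\cal W}(x))$. At $\lambda=\lambda_0$ exactly one eigenvalue of its linearisation at $0$ crosses $1$. It is simple, with eigenfunction ${\bf w}\cos t$. Let $\cal S$ be the closure of the set of solutions $(\lambda,x)$ with $x\ne0$. By Rabinowitz's theorem (\cite{Rab}; see also \cite[Section II.3]{Kie}), the component of $(\lambda_0,0)$ in $\cal S$ is unbounded or contains a point $(\lambda,0)$ with $\lambda\ne\lambda_0$.

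The velocity $u=x'$ solves $-u''=\lambda H(x)u$ and vanishes at $0$ and $\pi$. If $\lambda>0$ and $u\ge0$, then $u_n''+\lambda H_{nn}u_n\le0$. By the strong maximum principle, either $u_n\equiv0$, or $u_n>0$ on $(0,\pi)$ with simple zeros at the ends. If $u_n\equiv0$, its equation forces the same for all neighbours. By connectedness, a nonzero $u\ge0$ has the second property in every component.

Let $\Sigma\subset\cal S$ consist of $(\lambda_0,0)$ and the nonconstant solutions with $\lambda>0$, $x(0)\in\Omega$, and $u\ge0$ or $u\le0$. The preceding paragraph shows that $\Sigma$ is open in $\cal S$ at nonconstant solutions. It is also open at $(\lambda_0,0)$, since there $x/\|x\|$ accumulates in $X$ only at nonzero multiples of ${\bf w}\cos t$. Suppose the theorem fails. We show that $\Sigma$ is then compact, which contradicts Rabinowitz's alternative.

Solutions in $\Sigma$ stay in $\Omega$ by conservation of energy. Wirtinger's inequality for $u$ gives $\lambda\ge1/\max_{\overline\Omega}\|H\|$. Suppose $\lambda\to\infty$ along a sequence, with $u\ge0$, say. Monotone curves in $\Omega$ have bounded length. So for any fixed $L$ there are intervals of physical time of length $L$ on which the variation of $x$ tends to zero. On them $x$ tends to an equilibrium, which must be $0$. Eventually $\ddot u_1+\frac12H_{11}(0)u_1\le0$ and $u_1>0$ on these intervals. For large $L$ this contradicts Sturm's theorem.

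Thus $\lambda$ is bounded, and by (\ref{bvp}) $\Sigma$ is precompact. A nonconstant limit either lies in $\Sigma$ or has $x(0)\in\partial\Omega$. In the latter case it would be the required solution. A constant limit is $(\lambda,0)$. Then the normalised velocities accumulate at a nonzero solution of $-u''=\lambda H(0)u$ of one sign. Integration against ${\bf w}\sin t$ gives $\lambda=\lambda_0$. So $\Sigma$ is compact. \eop

\head{Corollary 2:} {\it Consider $N\ge3$ globally coupled oscillators,
\[
\ddot q_n=-U'(q_n)-\kappa\sum_{j=1}^NV'(q_n-q_j),\qquad\kappa>0 .
\]
Let $U$ and $V$ be smooth and even, with $U(0)=V(0)=0$, $U''(0)>0$, $V''>0$, and $U'>0$ on $(0,R]$. For every set of $k$ sites with $1\le k<N/2$ and every energy $0<E<kU(R)$ there is an NNM localised on that set. These sites move together, in opposite phase to the others and with strictly larger displacement except at the common zeros.}

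\head{Proof:} Put $q_n=\xi$ on the chosen sites and $q_n=-\eta$ on the others. This gives a two-vertex network with masses $k$ and $N-k$ and potential
\[
kU(\xi)+(N-k)U(\eta)+k(N-k)\kappa V(\xi+\eta).
\]
The potential exceeds $E$ on the boundary of $[-R,R]^2$ and has positive radial derivative in this square away from $0$. So the hypotheses of Theorem~3 hold.

Repeat its proof in the invariant subspace $x(\pi-t)=-x(t)$, which contains ${\bf w}\cos t$. Add to the definition of $\Sigma$ that $\Delta=\xi-\eta$ has the sign of $\xi$ on $[0,\pi/2)$ and a simple zero at $\pi/2$. This condition is open. It holds near $(\lambda_0,0)$, since the linear mode has $\xi:\eta=(N-k):k$. In a nonconstant limit, with $\xi,\eta>0$ on $[0,\pi/2)$, say, we have $\Delta\ge0$, $\Delta'(0)=0$ and
\[
\Delta''+\lambda\langle U''\rangle_{[\eta,\xi]}\,\Delta=-\lambda(N-2k)\kappa V'(\xi+\eta)<0\qquad\mbox{on }[0,\pi/2).
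\]
By the strong maximum principle the added condition holds in the limit. The rest of the proof is unchanged. \eop

\section{Summary}

For two identical oscillators in the classes (\ref{S}) and (\ref{Hd}), the localised NNMs form at most one branch, up to exchange of the oscillators. It leaves the in-phase mode for soft potentials and the out-of-phase mode for hard potentials, at a threshold determined by one linear equation. Whatever the coupling strength, it has no folds in amplitude or energy and remains linearly stable. For Duffing oscillators the threshold is $3A^2=4\kappa$.

With three or more globally coupled oscillators, localised modes exist down to zero energy for soft and hard potentials alike. Without any symmetry, every connected bipartite network has an out-of-phase vibration in unison throughout its potential well.

The classification assumes even potentials, and in the soft case harmonic coupling. Nonlinear stability, and soft motion beyond the range (\ref{S}), are not treated here.

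\end{document}
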